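\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\vep}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Quantum elliptic solitons: $\tau$ functions, vertex operators\\ and bilinear identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We quantise the bilinear framework of Li and Zhang for solitons on an elliptic background.
The $\tau$ functions become operator-valued and depend on a parameter $\hbar$, and the
commutative theory is the case $\hbar=0$.
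For the KdV hierarchy, a Lam\'e-type vertex operator with exchange relations of Frenkel--Jing type
is constructed. It generates $N$-soliton $\tau$ functions in Hirota's form, for which a quantum
bilinear identity is proved.
For the KP hierarchy, the quantum bilinear identity is shown to be equivalent to a system of
elliptic quantum Pl\"ucker relations. These are solved by the minors of Felder's elliptic quantum
group, and by explicit difference operators whose classical limits are dense in the Grassmannian.
Quantum bilinear equations are derived, and the $\tau$ functions are shown to give solutions of
the noncommutative KdV and KP equations.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-1}

In Sato's theory a soliton hierarchy is encoded by one bilinear identity, and its
$\tau$ functions are created from the vacuum by vertex operators \cite{MJD}.
Li and Zhang \cite{LZ} carried this picture over to the background $u=-2\wp(x)$.
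They replaced the usual plane wave factor (PWF) by the Lam\'e-type PWF
\begin{equation}\label{xi}
\frac{\sigma(x+k)}{\sigma(x)\sigma(k)}\,e^{\xi(\bt,k)},\qquad
\xi(\bt,k)=\sum_{m\ge1}(-1)^m\frac{\zeta^{(m-1)}(k)}{(m-1)!}\,t_m,\qquad t_1=x,
\end{equation}
where $\sigma,\zeta,\wp$ are the Weierstrass functions.
They found the $N$-soliton $\tau$ functions of the Korteweg--de Vries (KdV) and
Kadomtsev--Petviashvili (KP) hierarchies, and the vertex operators that generate them.
Once multiplied by $\sigma(x)$, these $\tau$ functions satisfy
\begin{equation}\label{LZ}
\Res_{q=0}\ \frac{e^{\xi(\bt-\bt',q)}}{\sigma^2(q)}\,
\tau(\bt+\vep(q))\,\tau(\bt'-\vep(q))=0,\qquad
\vep(q)=\Bigl(q,\frac{q^2}{2},\frac{q^3}{3},\dots\Bigr).
\end{equation}
Their paper ends by asking whether this elliptic deformation extends to
quantum vertex operators, such as those of Frenkel and Jing \cite{FJ}.
In the present paper we construct such an extension, including the $\tau$ functions and the
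bilinear identities.

The commutative theory is by now well developed.
Kakei \cite{Kakei} related the solutions of \cite{LZ} to the ordinary KP hierarchy, and
Nakayashiki \cite{Nak} treated backgrounds of any genus.
There are also a direct linearisation scheme \cite{LSZ}, discrete and BKP versions \cite{SF},
and a derivation from Baker--Akhiezer functions \cite{PZ}.
In all these works $\tau$ is a scalar function.
The idea of a $\tau$ function with noncommuting values, whose bilinear identities come from
a quantum group, is due to \cite{GKLMM,KKL}; see \cite{BG} for a toroidal version.
Closest to our KdV construction is the work of Babelon, Bernard and Smirnov \cite{BBS}.
They quantised sine-Gordon solitons, obtained $\tau$ functions related to Macdonald operators,
and expressed properties of the quantum Hamiltonians as bilinear identities.
None of these quantum constructions has an elliptic background.
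On the algebraic side we use Felder's elliptic quantum group \cite{Felder,FV}, whose minors and
Laplace expansions were studied by Hartwig \cite{Hartwig}, following \cite{KvN}.
To our knowledge these minors have not been connected with soliton $\tau$ functions before.

Let us describe the plan of the paper and its main results.
The starting point, explained in Section \ref{sec-2}, is that the soliton amplitudes are
operators that shift the spectral parameters $k_j$ by $\hbar$.
The identity \eqref{LZ} then has to be corrected, and the correction is a conjugation by
\begin{equation}\label{Pi}
\Pi(q)=\prod_j\sigma(k_j-q).
\end{equation}

Section \ref{sec-3} deals with the KdV hierarchy.
Theorem \ref{T-1} gives a quantum vertex operator and the $N$-soliton $\tau$ function that it
generates. Theorem \ref{T-2} gives the quantum bilinear identity, for all $N$, all $\hbar$ and
all period lattices. At $\hbar=0$ these reduce to the generation formula and the residue identity
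of \cite[Theorems 3.3 and 3.4]{LZ}.

In Section \ref{sec-4} we turn to the KP hierarchy, where the identity reads
\begin{equation}\label{qKP}
\Res_{q=0}\ \frac{e^{\xi(\bt-\bt',q)}}{\sigma^2(q)}\,
\Pi(q)^{-1}\tau(\bt+\vep(q))\,\Pi(q)\,\tau^*(\bt'-\vep(q))=0 .
\end{equation}
For $\tau$ functions of Wronskian type, Theorem \ref{T-3} shows that \eqref{qKP} holds
\emph{if and only if} the coefficients obey certain elliptic quantum Pl\"ucker relations.
Theorem \ref{T-4} shows that the minors of an elliptic quantum matrix obey them, and that
$\tau$ is then generated by quantum vertex operators.
The case $\hbar=0$ contains the residue identity of \cite[Theorem 4.4]{LZ}.
Theorem \ref{T-5} provides explicit solutions, which quantise a dense set of points of every
Grassmannian $\mathrm{Gr}(n,M)$.

Section \ref{sec-5} derives bilinear equations, the noncommutative KP and KdV equations
(Theorem \ref{T-6}), and degenerations. Section \ref{sec-6} contains conclusions.
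Two appendices collect the formulae for the Weierstrass functions and one calculation.

\section{Lam\'e-type plane wave factors with operator amplitudes}\label{sec-2}

Fix a period lattice $\Lambda$ and a number $\hbar\in\mathbb C$.
We regard $k=(k_1,\dots,k_M)$ as independent variables, and write $\mathbb F$ for the field of
meromorphic functions of $k$. For $I\subset[M]=\{1,\dots,M\}$ we put $k_I=\sum_{i\in I}k_i$ and
$e_I=\sum_{i\in I}e_i$, where the $e_i$ are the unit vectors.
Amplitudes belong to an associative algebra $\mathcal A\supset\mathbb F$.
An element $a\in\mathcal A$ has \emph{weight} $I$ if
\begin{equation}
a\,f(k)=f(k+\hbar e_I)\,a\qquad(f\in\mathbb F).
\end{equation}
The basic example is the algebra of difference operators $\mathbb F[T_1^{\pm1},\dots,T_M^{\pm1}]$.
Here the $T_j$ commute with each other, and $T_I=\prod_{i\in I}T_i$ has weight $I$.

All $\tau$ functions are read as power series in $\bt=(t_1,t_2,\dots)$ with coefficients in
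$\mathcal A$. In a bilinear identity the coefficient of each monomial in $\bt,\bt'$ is then a
Laurent series in $q$ with a pole of finite order, and residues are taken coefficient by coefficient.

Taylor's formula for $\ln\sigma(k-q)$ gives
\begin{equation}\label{Miwa}
e^{\xi(\bt\pm\vep(q),k)}=e^{\xi(\bt,k)}\Bigl(\frac{\sigma(k-q)}{\sigma(k)}\Bigr)^{\pm1}.
\end{equation}
Let $S(a)$ be the shift $\bt\mapsto\bt+\vep(a)$. On products of Lam\'e-type PWFs it acts by
\begin{equation}\label{S}
S(a):\quad\sigma(x+c)\mapsto\sigma(x+c+a),\qquad
e^{\xi(\bt,l)}\mapsto\frac{\sigma(l-a)}{\sigma(l)}\,e^{\xi(\bt,l)},
\end{equation}
and we use \eqref{S} to continue it meromorphically in $a$.

As in \cite{LZ}, the bilinear identities will come from integration around a period parallelogram.

\begin{lemma}\label{L-1}
Let only finitely many $t_m,t'_m$ be nonzero, and let
\[
F(q)=e^{\xi(\bt-\bt',q)}\prod_{j=1}^{r}\frac{\sigma(q-a_j)}{\sigma(q-b_j)},\qquad
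\sum_{j}a_j-\sum_j b_j=x'-x .
\]
Then $F$ is doubly periodic, and the sum of its residues in a period parallelogram is zero.
\end{lemma}

\begin{proof}
Let $q\mapsto q+2\omega_i$. By \eqref{quasi}, the product is multiplied by $e^{-2\eta_i(x'-x)}$ and
the exponential by $e^{-2\eta_i(x-x')}$. So the integrals over opposite sides cancel.
\end{proof}

We shall apply the lemma at generic $k$, with $F$ holomorphic in $\bt,\bt'$.
The residue at $q=0$ is an integral over a small circle, so it commutes with Taylor expansion
in $\bt,\bt'$. The outcome is therefore an identity of power series over $\mathbb F$.

The need for \eqref{Pi} can be seen from a single soliton.
Classically, a soliton that occurs in both $\tau$ functions in \eqref{LZ} contributes a zero and
a pole in $q$, and they cancel. With operator amplitudes, the first occurrence shifts $k_j$ in the
second, so the pole moves by $\hbar$. The relation
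\begin{equation}\label{conj}
\Pi(q)^{-1}a\,\Pi(q)=\prod_{j\in I}\frac{\sigma(k_j+\hbar-q)}{\sigma(k_j-q)}\;a
\qquad(a\text{ of weight }I)
\end{equation}
moves the zero by the same amount.

\section{$\tau$ function, vertex operator and bilinear identity: KdV}\label{sec-3}

In this section $M=N$, and $\mathcal A$ is the algebra of difference operators.

\subsection{$\tau$ functions in Hirota's form}

The function $\theta(\bt,k)=\xi(\bt,k)-\xi(\bt,-k)$ involves only the odd times, and by \eqref{S}
\begin{equation}\label{Stheta}
S(a):\quad e^{\theta(\bt,l)}\mapsto\frac{\sigma(l-a)}{\sigma(l+a)}\,e^{\theta(\bt,l)}.
\end{equation}
For arbitrary constants $c_j$ put
\[
\gamma_j=\frac{c_j}{\prod_{i\ne j}\sigma(k_j-k_i)},\qquad
A^{\pm}_{ij}=\frac{\sigma^2(k_i-k_j)}{\sigma(k_i+k_j)\,\sigma(k_i+k_j\pm\hbar)} .
\]
For $J\subset[N]$ with complement $J^c$ put $s^+_J=k_J-k_{J^c}$ and $s_J^-=s_J^+-|J|\hbar$.
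The \emph{quantum elliptic $N$-soliton $\tau$ functions} are
\begin{equation}\label{taupm}
\tau^\pm(\bt)=\sum_{J\subset[N]}\Bigl(\prod_{i<j\in J}A^\pm_{ij}\Bigr)
\frac{\sigma(x+s^\pm_J)}{\prod_{j\in J}\sigma(2k_j\pm\hbar)}
\Bigl(\prod_{j\in J}\gamma_j\,e^{\theta(\bt,k_j)}\Bigr)T_J .
\end{equation}
At $\hbar=0$ we may set $T_j=1$, and then $\tau^+=\tau^-$.
After the shift $x\mapsto x+k_{[N]}$ and a redefinition of the $c_j$, this is $\sigma(x)$ times
the $N$-soliton $\tau$ function of \cite{LZ}.
The amplitudes $\gamma_jT_j$ are elliptic analogues of the operators in \cite{GKLO}.
Sums of a similar shape occur in \cite{BBS} and among the difference operators of Rains \cite{Rains}.

\subsection{Vertex operator}

Introduce the quantum vertex operator
\begin{equation}\label{X}
X(k)=\frac{e^{\theta(\bt,k)}}{\sigma(2k+\hbar)}\,S(k)\,S(k+\hbar).
\end{equation}
It is of Lam\'e type, because
\[
\sigma(x)^{-1}X(k)\,\sigma(x)=\frac{\sigma(x+2k+\hbar)}{\sigma(x)\sigma(2k+\hbar)}\,
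e^{\theta(\bt,k)}S(k)S(k+\hbar).
\]
For $\hbar=0$ the right-hand side is the KdV vertex operator of \cite{LZ}.

\begin{theorem}\label{T-1}
The vertex operator \eqref{X} satisfies
\begin{equation}\label{exch}
\sigma(k-l-\hbar)\,X(k)X(l)=\sigma(k-l+\hbar)\,X(l)X(k).
\end{equation}
The operators $Y_j=X(k_j)\,\gamma_jT_j$ commute with each other, $Y_j^2=0$, and
\begin{equation}\label{gen}
\tau^+(\bt)=e^{Y_N}\cdots e^{Y_2}e^{Y_1}\circ\sigma(x-k_{[N]}).
\end{equation}
\end{theorem}

\begin{proof}
Let $:\ :$ denote the product with all factors $S(a)$ moved to the right. By \eqref{Stheta},
\begin{equation}\label{OPE}
X(k)X(l)=\frac{\sigma(l-k)\,\sigma(l-k-\hbar)}{\sigma(k+l)\,\sigma(k+l+\hbar)}
:\!X(k)X(l)\!:\,,
\end{equation}
and \eqref{exch} follows. The right-hand side of \eqref{OPE} vanishes at $l=k+\hbar$.
Since $T_jX(k_j)=X(k_j+\hbar)T_j$, we get $Y_j^2=0$.
For $i\neq j$ we have
\[
T_i\gamma_j=\frac{\sigma(k_j-k_i)}{\sigma(k_j-k_i-\hbar)}\,\gamma_jT_i .
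\]
The product of this factor with the one in \eqref{OPE} at $(k,l)=(k_i,k_j)$ is $A_{ij}^+$,
which is symmetric in $i,j$. Hence the $Y_j$ commute, and
\[
\prod_{j\in J}Y_j=\Bigl(\prod_{i<j\in J}A^+_{ij}\Bigr):\!\prod_{j\in J}X(k_j)\!:
\Bigl(\prod_{j\in J}\gamma_j\Bigr)T_J .
\]
Apply this to $\sigma(x-k_{[N]})$. The operator $T_J$ lowers the argument by $|J|\hbar$, and the
factors $S(a)$ raise it by $2k_J+|J|\hbar$. The result is $\sigma(x+s_J^+)$, which proves \eqref{gen}.
\end{proof}

\begin{Remark}
Relation \eqref{exch} has the form of Drinfeld's exchange relation for an elliptic current,
cf.\ \cite{EF}. On functions of the odd times $S(-a)=S(a)^{-1}$, so \eqref{OPE} also gives
\begin{align*}
\Res_{l=-k}X(k)X(l)&=\frac{\sigma(2k)}{\sigma(\hbar)\sigma(\hbar-2k)}\,S(\hbar+k)S(\hbar-k),\\
\Res_{l=-k-\hbar}X(k)X(l)&=\frac{\sigma(2k+2\hbar)}{\sigma(\hbar)\sigma(2k+\hbar)}\,
e^{\theta(\bt,k)-\theta(\bt,k+\hbar)}
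\end{align*}
for $\hbar\notin\Lambda$. Thus the classical double pole splits into two simple poles.
One residue is a pure shift and the other a pure multiplication, as for the two Cartan currents
of \cite{FJ}.
\end{Remark}

\subsection{Bilinear identity}

\begin{theorem}\label{T-2}
For all $N$, $\hbar$ and $c_j$, the $\tau$ functions \eqref{taupm} satisfy
\begin{equation}\label{qKdV}
\Res_{q=0}\ \frac{e^{\xi(\bt-\bt',q)}}{\sigma^2(q)}
\Bigl[\Pi(q)^{-1}\tau^+(\bt+\vep(q))\,\Pi(q)\Bigr]
\Bigl[\Pi(\hbar-q)\,\tau^-(\bt'-\vep(q))\,\Pi(\hbar-q)^{-1}\Bigr]=0 .
\end{equation}
\end{theorem}

\begin{proof}
Write the $J$-th term of \eqref{taupm} as
$\sigma(x+s_J^\pm)\,w_J^\pm\prod_{j\in J}e^{\theta(\bt,k_j)}\,T_J$, so that
\[
w_J^\pm(k)=\prod_{j\in J}\frac{c_j}{\sigma(2k_j\pm\hbar)}\,
\prod_{i<j\in J}\frac{-1}{\sigma(k_i+k_j)\sigma(k_i+k_j\pm\hbar)}\,
\prod_{i\in J,\ j\notin J}\frac1{\sigma(k_i-k_j)} .
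\]
By \eqref{conj} and \eqref{Stheta}, a soliton with parameter $k$ acquires the factor $r^+(q,k)$ in
the first bracket of \eqref{qKdV} and $r^-(q,k)$ in the second, where
\[
r^+(q,k)=\frac{\sigma(k+\hbar-q)}{\sigma(k+q)},\qquad
r^-(q,k)=\frac{\sigma(k-\hbar+q)}{\sigma(k-q)},\qquad
r^+(q,k)\,r^-(q,k+\hbar)=1 .
\]
Take the $J$-th term of the first bracket and the $J'$-th term of the second.
Put $J_+=J\setminus J'$, $J_-=J'\setminus J$ and $\kappa=k+\hbar e_J$.
The two terms contribute $F_{J,J'}(q)\,T_JT_{J'}$ to the integrand, with
\begin{align*}
F_{J,J'}(q)={}&\frac{e^{\xi(\bt-\bt',q)}}{\sigma^2(q)}\,
\sigma\bigl(x+q+s_J^+(k)\bigr)\,\sigma\bigl(x'-q+s^-_{J'}(\kappa)\bigr)
\prod_{j\in J_+}r^+(q,k_j)\prod_{j\in J_-}r^-(q,k_j)\\
&\times w_J^+(k)\,w_{J'}^-(\kappa)\prod_{j\in J}e^{\theta(\bt,k_j)}
\prod_{j\in J'}e^{\theta(\bt',\kappa_j)} .
\end{align*}
We have
\[
s^-_{J'}(\kappa)-s_J^+(k)=-\sum_{j\in J_+}(2k_j+\hbar)-\sum_{j\in J_-}(\hbar-2k_j).
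\]
The zero minus the pole of $r^+$ is $2k+\hbar$, and that of $r^-$ is $\hbar-2k$.
So Lemma \ref{L-1} applies to $F_{J,J'}$.
Apart from $q=0$, the singularities are simple poles at $q=-k_j$ for $j\in J_+$ and at $q=k_j$
for $j\in J_-$.

Let $j\in J_+$, and move $j$ from $J$ to $J'$. This does not change $T_JT_{J'}$.
It therefore suffices to prove
\begin{equation}\label{cancel}
\Res_{q=-k_j}F_{J,J'}=-\Res_{q=k_j}F_{J\setminus\{j\},\,J'\cup\{j\}} .
\end{equation}
We compare the factors on the two sides that involve $k_j$.

The factor $\sigma^{-2}(q)$ is even. On both sides the exponent contains
$\xi(\bt,k_j)-\xi(\bt',-k_j)$. On both sides, $q$ and the index $j$ together contribute $0$ to
the argument of the background factor containing $x$, and $-\hbar$ to that containing $x'$.
The factors that depend on $k_j$ alone give
\[
\frac{c_j}{\sigma(2k_j+\hbar)}\Res_{q=-k_j}r^+(q,k_j)=c_j,\qquad
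\frac{c_j}{\sigma(2k_j-\hbar)}\Res_{q=k_j}r^-(q,k_j)=-c_j .
\]
It remains to compare the factors of $w^+$, $w^-$ and $r^\pm$ that couple $j$ to an index $i\ne j$.
With $p=k_i+k_j$ and $d=k_i-k_j$, they are as follows.
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c}
 & \text{left side of \eqref{cancel}} & \text{right side of \eqref{cancel}}\\ \hline
i\notin J\cup J' & \dfrac1{\sigma(-d)} & \dfrac1{\sigma(-d)}\\
i\in J\cap J' & \dfrac{-1}{\sigma(p)\sigma(p+\hbar)}\cdot\dfrac1{\sigma(d)} &
\dfrac1{\sigma(d)}\cdot\dfrac{-1}{\sigma(p+\hbar)\sigma(p)}\\
i\in J_+ & \dfrac{-1}{\sigma(p)\sigma(p+\hbar)}\cdot\dfrac{\sigma(p+\hbar)}{\sigma(d)} &
\dfrac1{\sigma(d)}\cdot\dfrac1{\sigma(-d-\hbar)}\cdot\dfrac{\sigma(d+\hbar)}{\sigma(p)}\\
i\in J_- & \dfrac1{\sigma(-d)}\cdot\dfrac1{\sigma(d-\hbar)}\cdot\dfrac{\sigma(d-\hbar)}{\sigma(p)} &
\dfrac{-1}{\sigma(p)\sigma(p-\hbar)}\cdot\dfrac{\sigma(p-\hbar)}{\sigma(d)}
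\end{array}
\]
In each row the two entries are equal, so \eqref{cancel} holds.
All residues away from $q=0$ thus cancel in pairs, and Lemma \ref{L-1} gives \eqref{qKdV}.
\end{proof}

\section{$\tau$ function, vertex operator and bilinear identity: KP}\label{sec-4}

For the KP hierarchy we work with $\tau$ functions of Wronskian type, which allow all resonant
interactions. Fix $1\le n\le M$ and $c\in\mathbb C$.

\subsection{$\tau$ functions and quantum Pl\"ucker relations}

For $I\subset[M]$ define
\begin{equation}\label{W}
W^c_I(\bt,k)=\sigma(x+c+k_I)\,\delta_I(k)\prod_{i\in I}\frac{e^{\xi(\bt,k_i)}}{\sigma^{|I|}(k_i)},
\qquad\delta_I(k)=\prod_{i<j\in I}\sigma(k_j-k_i).
\end{equation}
For $c=0$ this is, up to sign, $\sigma(x)$ times the Wronskian of the PWFs \eqref{xi} with
parameters $k_i$, $i\in I$; see \cite[Lemma 3.1]{LZ}.
For each $I$ with $|I|=n$ let $\Delta_I,\Delta_I^*\in\mathcal A$ have weight $I$, and set
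\begin{equation}\label{tauKP}
\tau(\bt)=\sum_{|I|=n}W_I^c(\bt,k)\,\Delta_I,\qquad
\tau^*(\bt)=\sum_{|I|=n}W_I^{c-n\hbar}(\bt,k)\,\Delta_I^* .
\end{equation}
Put $h(z)=\sigma(z+\hbar)/\sigma(z)$ and $\nu(i,I)=\#\{j\in I:j<i\}$.
For $|U|=n+1$ and $|V|=n-1$ let
\begin{equation}\label{Pl}
\mathcal P_{U,V}=\sum_{i\in U\setminus V}(-1)^{\nu(i,U)+\nu(i,V)}
\Bigl(\prod_{j\in U\setminus\{i\}}h(k_j-k_i)\Bigr)
\Delta_{U\setminus\{i\}}\,\Delta^*_{V\cup\{i\}} .
\end{equation}
We call the equations $\mathcal P_{U,V}=0$ the \emph{elliptic quantum Pl\"ucker relations}.
At $\hbar=0$ they are the usual Pl\"ucker relations. For the non-dynamical quantum version see \cite{TT}.

\begin{theorem}\label{T-3}
For the functions \eqref{tauKP}, the left-hand side of \eqref{qKP} equals
\begin{equation}\label{resformula}
\sum_{|U|=n+1}\ \sum_{|V|=n-1}W_U^c(\bt,k)\,W_V^{c-n\hbar}(\bt',k+\hbar e_U)\,\mathcal P_{U,V}.
\end{equation}
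The bilinear identity \eqref{qKP} holds if and only if $\mathcal P_{U,V}=0$ for all $U,V$.
\end{theorem}

\begin{proof}
Take the $I$-th term of $\tau$ and the $I'$-th term of $\tau^*$, and put $\kappa=k+\hbar e_I$.
By \eqref{Miwa} and \eqref{conj} they contribute $F_{I,I'}(q)\Delta_I\Delta^*_{I'}$, where
\begin{align*}
F_{I,I'}(q)={}&\frac{e^{\xi(\bt-\bt',q)}}{\sigma^2(q)}\;
\sigma(x+q+c+k_I)\,\delta_I(k)\prod_{j\in I}
\frac{\sigma(k_j+\hbar-q)\,e^{\xi(\bt,k_j)}}{\sigma^{n+1}(k_j)}\\
&\times\sigma(x'-q+c-n\hbar+\kappa_{I'})\,\delta_{I'}(\kappa)\prod_{j\in I'}
\frac{e^{\xi(\bt',\kappa_j)}}{\sigma(\kappa_j-q)\,\sigma^{n-1}(\kappa_j)} .
\end{align*}
The sum of the zeros minus the sum of the poles is
\[
-(x+c+k_I)+(k_I+n\hbar)+(x'+c-n\hbar+\kappa_{I'})-\kappa_{I'}=x'-x,
\]
so Lemma \ref{L-1} applies. For $j\in I\cap I'$ the pole at $\kappa_j=k_j+\hbar$ is cancelled by a zero.
The remaining poles away from $q=0$ are at $q=k_i$ with $i\in I'\setminus I$.

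For such $i$ put $U=I\cup\{i\}$ and $V=I'\setminus\{i\}$. Then
\begin{align*}
\delta_I(k)\prod_{j\in I}\sigma(k_j+\hbar-k_i)&=(-1)^{\nu(i,U)}\,\delta_U(k)\prod_{j\in I}h(k_j-k_i),\\
\delta_{I'}(\kappa)\prod_{j\in V}\sigma(\kappa_j-k_i)^{-1}&=(-1)^{\nu(i,V)}\,\delta_V(\kappa).
\end{align*}
Also $\kappa$ and $k+\hbar e_U$ have the same components in $V$, and the total power of
$\sigma(k_i)$ is $-2-(n-1)=-(n+1)$. Therefore
\[
-\Res_{q=k_i}F_{I,I'}=(-1)^{\nu(i,U)+\nu(i,V)}\,
W_U^c(\bt,k)\,W_V^{c-n\hbar}(\bt',k+\hbar e_U)\prod_{j\in U\setminus\{i\}}h(k_j-k_i).
\]
Summing over $I$, $I'$ and $i$, we obtain \eqref{resformula}. This proves the ``if'' part.

For the converse, note that the $(U,V)$-term of \eqref{resformula} is an eigenfunction of
$\partial_{t_2}$ and $\partial_{t_2'}$. Its eigenvalues are
$-\sum_{j\in U}\wp(k_j)$ and $-\sum_{j\in V}\wp\bigl((k+\hbar e_U)_j\bigr)$.
These pairs of elements of $\mathbb F$ are distinct for distinct $(U,V)$.
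Hence a polynomial in $\partial_{t_2},\partial_{t_2'}$ with coefficients in $\mathbb F$ isolates each term.
If \eqref{resformula} vanishes, then so does every $W_UW_V\mathcal P_{U,V}$.
The series $W_UW_V$ has a nonzero coefficient, which is invertible in $\mathbb F$.
Thus $\mathcal P_{U,V}=0$.
\end{proof}

\subsection{Elliptic quantum matrices and vertex operators}

Now let $\mathcal A$ also contain the meromorphic functions of a second vector
$\lambda=(\lambda_1,\dots,\lambda_M)$, commuting with $\mathbb F$.
Consider elements $L_{ai}(w)$, with $a,i\in[M]$ and a spectral parameter $w$, such that
\begin{equation}\label{Lweight}
L_{ai}(w)f(\lambda)=f(\lambda+\hbar e_a)L_{ai}(w),\qquad
L_{ai}(w)f(k)=f(k+\hbar e_i)L_{ai}(w).
\end{equation}
Felder's elliptic quantum group \cite{Felder,FV} is defined by the relations
\begin{equation}\label{RLL}
\sum_{a',b'}R_{ab}^{a'b'}(w_1-w_2,\lambda)\,L_{a'i}(w_1)L_{b'j}(w_2)
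=\sum_{i',j'}R_{i'j'}^{ij}(w_1-w_2,k)\,L_{bj'}(w_2)L_{ai'}(w_1).
\end{equation}
The nonzero entries of $R(z,\lambda)$ are $R_{aa}^{aa}=\sigma(z+\hbar)$ and, for $a\ne b$,
\[
R_{ab}^{ab}=\frac{\sigma(z)\,\sigma(\lambda_a-\lambda_b-\hbar)}{\sigma(\lambda_a-\lambda_b)},\qquad
R_{ab}^{ba}=\frac{\sigma(\hbar)\,\sigma(\lambda_a-\lambda_b+z)}{\sigma(\lambda_a-\lambda_b)} .
\]
This is the matrix of \cite[Section 2]{FV} with $\gamma=-\hbar$ and its denominator cleared,
written with $\sigma$ in place of Jacobi's theta function. The replacement is harmless, as
explained in Appendix \ref{A-1}.

We need \eqref{RLL} only at $w_1-w_2=-\hbar$. There $R=-\sigma(\hbar)R_0$, where the only nonzero
entries of $R_0(\lambda)$ are $(R_0)_{ab}^{ab}=-(R_0)_{ab}^{ba}=h(\lambda_b-\lambda_a)$, $a\neq b$.

\begin{definition}\label{D-1}
A matrix $L(w)$ obeying \eqref{Lweight} is an \emph{elliptic quantum matrix} if \eqref{RLL} holds for
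$(w_1,w_2)=(w-\hbar,w)$ with $R$ replaced by $R_0$. Explicitly, put
\begin{align*}
P_{ab}^{ij}&=h(k_i-k_j)L_{ai}(w)L_{bj}(w-\hbar)-h(k_j-k_i)L_{aj}(w)L_{bi}(w-\hbar)\qquad(i\ne j),\\
Q_{ab}^{ij}&=L_{ai}(w-\hbar)L_{bj}(w)-L_{bi}(w-\hbar)L_{aj}(w).
\end{align*}
Then the conditions are
\begin{equation}\label{star}
P_{aa}^{ij}=0,\qquad Q_{ab}^{ii}=0,\qquad
P_{ab}^{ij}=h(\lambda_a-\lambda_b)\,Q_{ba}^{ji}\qquad(a\ne b,\ i\ne j).
\end{equation}
\end{definition}

For $\hbar\notin\Lambda$, every solution of \eqref{RLL} is an elliptic quantum matrix.
For $\hbar=0$, so is every constant numerical matrix.

For a sequence of rows $\mathbf a=(a_1,\dots,a_m)$ and a set $I$ with $|I|=m$, define
\begin{equation}\label{minor}
\Delta^{\mathbf a}_I=\sum_{(i_1,\dots,i_m)}\sgn(i_1,\dots,i_m)
\Bigl(\prod_{p<r}h(k_{i_p}-k_{i_r})\Bigr)
L_{a_1i_1}(w)L_{a_2i_2}(w-\hbar)\cdots L_{a_mi_m}(w-(m-1)\hbar),
\end{equation}
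where the sum is over all orderings of $I$. For a sequence of columns define
\begin{equation}\label{dualminor}
\Delta^*_{(j_1,\dots,j_n)}=\sum_{\rho\in S_n}\sgn(\rho)\,
L_{\rho(1)j_1}(w-n\hbar)\,L_{\rho(2)j_2}(w-(n-1)\hbar)\cdots L_{\rho(n)j_n}(w-\hbar).
\end{equation}
We write $\Delta_I=\Delta_I^{(1,\dots,n)}$, and $\Delta_I^*$ for \eqref{dualminor} with the elements of
$I$ in increasing order. These are elliptic quantum minors of the two kinds considered in \cite{Hartwig}.
Finally, introduce the quantum vertex operators
\begin{equation}\label{Psi}
\Psi_m(z)=\frac{e^{\xi(\bt,z)}}{\sigma^{m+1}(z)}\,S(z+\hbar),\qquad
\psi_a=\sum_{i=1}^M\Psi_{n-a}(k_i)\,L_{ai}(w-(a-1)\hbar).
\end{equation}

\begin{theorem}\label{T-4}
Let $L(w)$ be an elliptic quantum matrix, and let $\tau,\tau^*$ be given by \eqref{tauKP} with the
minors $\Delta_I,\Delta_I^*$. Then
\begin{equation}\label{genKP}
\tau(\bt)=\psi_1\psi_2\cdots\psi_n\circ\sigma(x+c-n\hbar),
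\end{equation}
and the quantum bilinear identity \eqref{qKP} holds.
\end{theorem}

We first establish the alternating properties of the minors.

\begin{lemma}\label{L-2}
The minor $\Delta_I^{\mathbf a}$ vanishes if $\mathbf a$ has a repeated entry.
The minor $\Delta^*_{(j_1,\dots,j_n)}$ is antisymmetric in $j_1,\dots,j_n$.
\end{lemma}

\begin{proof}
In \eqref{minor}, pair the orderings that differ by exchanging $i_p$ and $i_{p+1}$.
The factor $h(k_{i_p}-k_{i_{p+1}})$ commutes with the preceding $L$'s, which belong to other columns.
The product of the other factors $h$ is unchanged by the exchange.
So each pair combines into a term containing $P_{a_pa_{p+1}}^{i_pi_{p+1}}$.

By \eqref{star}, $\Delta_I^{\mathbf a}=0$ if $a_p=a_{p+1}$.
Since $Q$ is antisymmetric in its lower indices, we also have
\[
P_{ab}^{ij}=-\frac{h(\lambda_a-\lambda_b)}{h(\lambda_b-\lambda_a)}\,P_{ba}^{ij}\qquad(a\neq b).
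\]
Moving this ratio to the far left shifts $\lambda$ by an amount that does not depend on the columns.
Exchanging two adjacent distinct rows therefore multiplies $\Delta_I^{\mathbf a}$ by a nonzero
function of $\lambda$. Two equal rows can always be made adjacent, so the first claim follows.

In \eqref{dualminor}, the permutations that differ in positions $p,p+1$ combine into a term
containing $Q_{\rho(p)\rho(p+1)}^{j_pj_{p+1}}$. By \eqref{star}, $Q$ is antisymmetric in its upper indices.
This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-4}]
By \eqref{S},
\[
\Psi_{n-1}(z_1)\cdots\Psi_0(z_n)\circ\sigma(x+c-n\hbar)
=\sigma\Bigl(x+c+\sum_pz_p\Bigr)\prod_{p<r}\sigma(z_r-z_p-\hbar)
\prod_p\frac{e^{\xi(\bt,z_p)}}{\sigma^n(z_p)} .
\]
Expand $\psi_1\cdots\psi_n$ as a sum over columns $i_1,\dots,i_n$, and move the $L$'s to the right.
Then $z_r=k_{i_r}+\hbar\,\#\{p<r:i_p=i_r\}$.
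If a column is repeated, its first two occurrences give $z_r-z_p=\hbar$, and the term vanishes.
For distinct columns we use $\sigma(z_r-z_p-\hbar)=\sigma(z_r-z_p)\,h(z_p-z_r)$ and obtain \eqref{genKP}.

Now let $|U|=n+1$ and $1\le b\le n$. By Lemma \ref{L-2}, $\Delta_U^{(1,\dots,n,b)}=0$.
Sorting its terms by the last column gives
\begin{equation}\label{Laplace}
\sum_{i\in U}(-1)^{\nu(i,U)}\Bigl(\prod_{j\in U\setminus\{i\}}h(k_j-k_i)\Bigr)
\Delta_{U\setminus\{i\}}\,L_{bi}(w-n\hbar)=0 .
\end{equation}
Let $V=\{v_1<\dots<v_{n-1}\}$. Sorting \eqref{dualminor} by $\rho(1)$ gives
\[
\Delta^*_{(i,v_1,\dots,v_{n-1})}=\sum_{b=1}^nL_{bi}(w-n\hbar)\,C_{b,V},
\]
with $C_{b,V}$ independent of $i$. By Lemma \ref{L-2}, the left-hand side is $0$ for $i\in V$ and
$(-1)^{\nu(i,V)}\Delta^*_{V\cup\{i\}}$ otherwise.
Multiplying \eqref{Laplace} on the right by $C_{b,V}$ and summing over $b$, we find
$\mathcal P_{U,V}=0$. Theorem \ref{T-3} now gives \eqref{qKP}.
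\end{proof}

\begin{Remark}
Take $\hbar=0$, $n=N$, $M=2N$, $k_{N+j}=l_j$ and $c=-\sum_jl_j$.
Let the $j$-th row of $L$ be supported in columns $j$ and $N+j$, for $j\le N$.
Then $\tau=\tau^*$ is $\sigma(x)$ times the KP $\tau$ function of \cite[Theorem 4.3]{LZ}, up to a
constant multiple of $\prod_je^{\xi(\bt,l_j)}$.
By \eqref{Miwa} this factor does not affect the identity, and \eqref{qKP} becomes \eqref{LZ}.
\end{Remark}

\subsection{Explicit solutions}

Each module over the elliptic quantum group, such as those constructed in \cite{FV}, supplies an
elliptic quantum matrix. We now give a family that is large enough to quantise generic solitons.
Its building block is a matrix of the kind used by Hasegawa \cite{Has},
\begin{equation}\label{ell}
\ell_{ai}(w;\lambda,k)=\sigma(w+\lambda_a-k_i)\prod_{m\ne i}\frac{\sigma(\lambda_a-k_m)}{\sigma(k_i-k_m)} .
\end{equation}
Let $\lambda^{(0)}=\lambda,\ \lambda^{(1)},\dots,\lambda^{(r)}=k$ be independent vectors of $M$ variables,
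and let $T^{(p)}_b$ shift $\lambda_b^{(p)}$ by $\hbar$. With $b_0=a$ and $b_r=i$, define
\begin{equation}\label{Lexp}
L_{ai}(w)=\sum_{b_1,\dots,b_{r-1}=1}^{M}\ \prod_{p=1}^r
\ell_{b_{p-1}b_p}\bigl(w;\lambda^{(p-1)},\lambda^{(p)}\bigr)\prod_{p=0}^rT^{(p)}_{b_p}.
\end{equation}
A \emph{classical limit} of $L$ is obtained by setting $\hbar=0$, replacing the shift operators by
nonzero numbers, and giving values to the variables.

\begin{theorem}\label{T-5}
For all $r\ge1$ and all $\hbar$, \eqref{Lexp} is an elliptic quantum matrix, and so yields a
solution of \eqref{qKP}.
Moreover, let $r=n$ and $w\notin\Lambda$, and fix $k_1,\dots,k_M$ distinct modulo $\Lambda$.
Then the first $n$ rows of the classical limits form a dense set of $n\times M$ matrices.
\end{theorem}

\begin{proof}
The relations \eqref{star} are verified in Appendix \ref{A-2}. We prove the density statement here.

A classical limit has the form $D_0\ell^{(1)}D_1\cdots\ell^{(n)}D_n$, where
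$\ell^{(p)}=\ell(w;\lambda^{(p-1)},\lambda^{(p)})$ and the $D_p$ are arbitrary invertible diagonal matrices.
Choose $\lambda^{(p-1)}$ to agree with $\lambda^{(p)}$ except in its $p$-th component, which is generic.
By \eqref{ell}, $\ell^{(p)}$ agrees with $\sigma(w)$ times the identity outside row $p$, and row $p$
has no zero entry.
Multiplying on both sides by diagonal matrices, we can turn $\ell^{(p)}$ into any matrix $E_p$ that
agrees with the identity outside row $p$ and has no zero in that row.
So all such products $E_1\cdots E_n$ are classical limits.

Consider the polynomial map that sends the $n$ free rows to the first $n$ rows of $E_1\cdots E_n$.
Its differential at $E_1=\dots=E_n=\mathrm{Id}$ is the identity.
The map is therefore dominant, and it remains so on the open set where no free entry is zero.
\end{proof}

\section{Bilinear equations, nonlinear equations and degenerations}\label{sec-5}

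\subsection{Quantum bilinear equations}

By \eqref{Miwa}, $\Pi(q)=\Pi(0)\exp\bigl(\sum_mH_mq^m/m\bigr)$, where
\[
H_m=\frac{(-1)^m}{(m-1)!}\sum_j\zeta^{(m-1)}(k_j).
\]
Besides Hirota's operators $D_m$, we introduce their quantum versions $\nabla_m$:
\[
D_m\,f\cdot g=f_{t_m}g-f\,g_{t_m},\qquad \nabla_m\,f\cdot g=D_m\,f\cdot g-[H_m,f]\,g .
\]
All these operators commute. Put $f=\tau\,\Pi(0)$ and $g=\tau^*\,\Pi(0)$.
Multiply \eqref{qKP} on both sides by $\Pi(0)$, and replace $(\bt,\bt')$ by
$(\bt+\mathbf y,\bt-\mathbf y)$. This gives
\[
\Res_{q=0}\ \frac{e^{2\xi(\mathbf y,q)}}{\sigma^2(q)}
\exp\Bigl(\sum_my_mD_m+\sum_m\frac{q^m}{m}\nabla_m\Bigr)f\cdot g=0 .
\]
With \eqref{expan}, the coefficients of $1$, $y_1$ and $y_3$ are
\begin{subequations}
\begin{align}
&\nabla_1\,f\cdot g=0,\\
&(\nabla_1^2+\nabla_2-\nabla_1D_1)\,f\cdot g=0,\\
&(\nabla_1^4+6\nabla_1^2\nabla_2+3\nabla_2^2+8\nabla_1\nabla_3+6\nabla_4-12\nabla_1D_3-g_2)\,f\cdot g=0.
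\end{align}
\end{subequations}
In the commutative case $\nabla_m=D_m$ and $f=g$. The first two equations are then trivial, and the
third is the bilinear KP equation $(D_1^4+3D_2^2-4D_1D_3-g_2)f\cdot f=0$ of \cite{LZ}.

\subsection{Noncommutative KP and KdV equations}

Soliton solutions of the noncommutative KP equation are usually written as quasideterminants
\cite{EGR,GN}. For quantum elliptic solitons they can be written with a single $\tau$ function.
We put $y=t_2$, $t=t_3$, and $t_m=0$ for $m\ge4$.

\begin{theorem}\label{T-6}
Let $(\tau,\tau^*)$ satisfy \eqref{qKP}, or let $(\tau,\tau^*)=(\tau^+,\tau^-)$.
Assume that $\tau(\mathbf 0)$ and $\tau^*(\mathbf 0)$ are invertible, and put
\begin{equation}\label{uv}
v=2\,\tau^{-1}(\tau_x+Z\tau),\qquad u=v_x,\qquad Z=\sum_j\zeta(k_j).
\end{equation}
Then
\begin{equation}\label{ncKP}
4u_t=u_{xxx}+3(uu_x+u_xu)+3v_{yy}+3[u,v_y].
\end{equation}
For $\tau=\tau^+$ we have $v_y=0$, and $u$ solves the noncommutative KdV equation.
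\end{theorem}

The algebras of difference operators used above are skew Laurent polynomial rings over a field, so
they have skew fields of fractions. There it is enough that $\tau(\mathbf 0)$ and $\tau^*(\mathbf 0)$
are nonzero, which is always true for $\tau^\pm$.

\begin{proof}
We follow the standard argument \cite{MJD}, keeping the order of the factors.
Both identities have the form
\[
\Res_{q=0}\sigma^{-2}(q)\,e^{\xi(\bt-\bt',q)}A(\bt,q)B(\bt',q)=0 .
\]
Here $A=\Pi(q)^{-1}\tau(\bt+\vep(q))\Pi(q)$, $B$ is a power series in $q$, and $A(\bt,0)$ and
$B(\bt,0)$ are invertible. After conjugating the identity by $\Pi(0)$, we have
\[
A=\tau+q(\tau_x+Z\tau-\tau Z)+O(q^2).
\]
Put $z=-1/q$ and $\Theta=zx-z^2y+z^3t$. By \eqref{expan},
\[
\varphi:=\tau^{-1}A\,e^{\xi(\bt,q)}=\bigl(1+\varphi_1z^{-1}+\varphi_2z^{-2}+\cdots\bigr)e^{\Theta},
\qquad-2\varphi_1=v-2Z+\frac{g_2}{10}\,t .
\]

Suppose that $\chi=(\chi_sz^{-s}+\cdots)e^\Theta$, with $s\ge1$, satisfies
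\begin{equation}\label{orth}
\Res_{q=0}\sigma^{-2}(q)\,\chi(\bt,q)\,B(\bt',q)\,e^{-\xi(\bt',q)}=0 .
\end{equation}
Applying $\partial_x^{s-1}$ and setting $\bt'=\bt$ gives $\chi_sB(\bt,0)=0$. Hence $\chi=0$.

Now $\varphi$ satisfies \eqref{orth}, and so does its image under any differential operator in $\bt$.
With $\mathcal B_2=\partial_x^2+u$, the series $\varphi_y+\mathcal B_2\varphi$ is
$O(z^{-1})e^\Theta$, so it vanishes.
Its $z^{-1}$ coefficient gives $2\varphi_{2,x}=-\varphi_{1,y}-\varphi_{1,xx}-u\varphi_1$.
It follows that $\varphi_t-\mathcal B_3\varphi$ is $O(z^{-1})e^\Theta$ for
\[
\mathcal B_3=\partial_x^3+\tfrac32u\,\partial_x+\tfrac34(u_x-v_y),
\]
so it vanishes too.
The differential operator $\mathcal B_{2,t}+\mathcal B_{3,y}+[\mathcal B_2,\mathcal B_3]$
therefore annihilates $\varphi$, and must be zero. This is \eqref{ncKP}.
\end{proof}

\subsection{Degenerations by periods}

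Theorem \ref{T-2} and formula \eqref{resformula} are, coefficient by coefficient, identities between
meromorphic functions built from $\sigma$ and its derivatives.
They remain true when one or both periods tend to infinity, that is, for
\[
\sigma(z)=\alpha^{-1}e^{\alpha^2z^2/6}\sin\alpha z\qquad\text{and}\qquad\sigma(z)=z .
\]
The other proofs apply to these functions without change.
We thus obtain quantum versions of the trigonometric and rational solitons of \cite[Section 5.1]{LZ}.

\section{Conclusions and discussions}\label{sec-6}

We have extended the $\tau$ functions, vertex operators and bilinear identities of elliptic solitons
to a quantum setting, as asked in \cite{LZ}.
For the KdV hierarchy the extension is explicit in Hirota's form.
For the KP hierarchy the bilinear identity is equivalent to the elliptic quantum Pl\"ucker relations,
which are solved by Felder's elliptic quantum group and by the difference operators \eqref{Lexp}.

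Some questions remain open.
First, we have treated the vertex operators through their meromorphic products, and have not
identified a completed algebra generated by their modes.
Second, for the KP hierarchy we have quantised a dense set of Wronskian solitons, but we do not have
a formula like \eqref{taupm}, with one shift operator for each independent pair $(k_j,l_j)$.
Third, the operator-valued solutions \eqref{uv} are algebraic objects, and their self-adjointness
and regularity have not been studied.
Finally, it would be interesting to find quantum reductions to the higher Gel'fand--Dickey hierarchies.

\appendix

\section{Weierstrass functions}\label{A-1}

Let $2\omega_1,2\omega_2$ generate $\Lambda$, and put $\eta_i=\zeta(\omega_i)$.
The function $\sigma$ is odd and entire, with simple zeros at $\Lambda$ and $\sigma'(0)=1$.
We have $\zeta=\sigma'/\sigma$, $\wp=-\zeta'$, and
\begin{equation}\label{quasi}
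\sigma(z+2\omega_i)=-e^{2\eta_i(z+\omega_i)}\sigma(z),\qquad\zeta(z+2\omega_i)=\zeta(z)+2\eta_i .
\end{equation}
With $z_{ai}=\lambda_a-k_i$, the three-term identity (the Frobenius determinant of order two) reads
\begin{align}
&\sigma(w+z_{ai})\sigma(w+z_{bj})\sigma(z_{aj})\sigma(z_{bi})
-\sigma(w+z_{aj})\sigma(w+z_{bi})\sigma(z_{ai})\sigma(z_{bj})\nonumber\\
&\qquad=\sigma(w)\,\sigma(w+z_{ai}+z_{bj})\,\sigma(\lambda_a-\lambda_b)\,\sigma(k_j-k_i).\label{three}
\end{align}
The proofs in Sections \ref{sec-2}--\ref{sec-4} use only these properties.
They persist when $\sigma(z)$ is replaced by $e^{\beta z^2}\sigma(z)$, and $\zeta,\wp,\eta_i$ are
changed accordingly. For a suitable $\beta$ this function is a constant multiple of Jacobi's odd
theta function, and \eqref{RLL} is then exactly the relation of \cite{FV}.
In Section \ref{sec-5} we also use
\begin{equation}\label{expan}
\zeta(q)=\frac1q-\frac{g_2}{60}q^3+O(q^5),\qquad
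\frac1{\sigma^2(q)}=\frac1{q^2}+\frac{g_2}{120}q^2+O(q^4).
\end{equation}

\section{Proof of the relations in Theorem \ref{T-5}}\label{A-2}

First let $r=1$, so that $L_{ai}(w)=\ell_{ai}(w;\lambda,k)T^{(0)}_aT^{(1)}_i$.
Write $k_{ij}=k_i-k_j$ and $z_{ai}=\lambda_a-k_i$.
In each relation we omit the shift operators, which are the same in all its terms.

Let $a\ne b$ and $i\ne j$. Then
\[
L_{ai}(w_1)L_{bj}(w_2)=-G\,
\frac{\sigma(w_1+z_{ai})\,\sigma(w_2+z_{bj})\,\sigma(z_{aj})\,\sigma(z_{bi}-\hbar)}
{\sigma(k_{ij})\,\sigma(k_{ij}+\hbar)},\qquad
G=\prod_{m\ne i,j}\frac{\sigma(z_{am})\sigma(z_{bm})}{\sigma(k_{im})\sigma(k_{jm})},
\]
and $G$ is symmetric in $a,b$ and in $i,j$.
We apply \eqref{three} to $P_{ab}^{ij}$ with $\lambda_b$ replaced by $\lambda_b-\hbar$, and to
$Q_{ba}^{ji}$ with $k_j$ replaced by $k_j+\hbar$. The results are
\[
P_{ab}^{ij}=G'\,\sigma(\lambda_a-\lambda_b+\hbar),\qquad
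Q_{ba}^{ji}=G'\,\sigma(\lambda_a-\lambda_b),\qquad
G'=G\,\frac{\sigma(w)\,\sigma(w+z_{ai}+z_{bj}-\hbar)}{\sigma(k_{ij})} .
\]
This is the last relation in \eqref{star}. For the other two we compute
\begin{align*}
h(k_{ij})L_{ai}(w)L_{aj}(w-\hbar)&=-\frac{\sigma(w+z_{ai})\sigma(w+z_{aj})\sigma(z_{ai})\sigma(z_{aj})}
{\sigma^2(k_{ij})}\prod_{m\ne i,j}\frac{\sigma(z_{am})\sigma(z_{am}+\hbar)}{\sigma(k_{im})\sigma(k_{jm})},\\
L_{ai}(w-\hbar)L_{bi}(w)&=\sigma(w-\hbar+z_{ai})\,\sigma(w-\hbar+z_{bi})
\prod_{m\ne i}\frac{\sigma(z_{am})\sigma(z_{bm})}{\sigma(k_{im})\sigma(k_{im}+\hbar)} .
\end{align*}
The first expression is symmetric in $i,j$ and the second in $a,b$.
Hence $P_{aa}^{ij}=0$ and $Q_{ab}^{ii}=0$.

In matrix form, we have proved $R_0(\lambda)\mathcal M(\lambda,k)=\mathcal M'(\lambda,k)R_0(k)$ for the
$M^2\times M^2$ matrices of functions
\begin{align*}
\mathcal M_{ab}^{ij}&=\ell_{ai}(w-\hbar;\lambda,k)\,\ell_{bj}(w;\lambda+\hbar e_a,k+\hbar e_i),\\
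\mathcal M_{ab}^{\prime\,ij}&=\ell_{bj}(w;\lambda,k)\,\ell_{ai}(w-\hbar;\lambda+\hbar e_b,k+\hbar e_j).
\end{align*}

For general $r$, move all shift operators to the right and treat them as commuting symbols.
Let $\mathcal T_p$ be the diagonal matrix with entries $T_a^{(p)}T_b^{(p)}$.
By \eqref{Lexp}, the matrix with entries $L_{ai}(w-\hbar)L_{bj}(w)$ is
\[
\mathcal T_0\,\mathcal M(\lambda^{(0)},\lambda^{(1)})\,\mathcal T_1\cdots
\mathcal M(\lambda^{(r-1)},\lambda^{(r)})\,\mathcal T_r .
\]
The matrix with entries $L_{bj}(w)L_{ai}(w-\hbar)$ is the same product with $\mathcal M'$ in place of
$\mathcal M$. The matrix $R_0$ commutes with every $\mathcal T_p$, because it preserves the unordered
pair $\{a,b\}$. We can therefore move $R_0$ through the product one factor at a time.
This gives the relation of Definition \ref{D-1}. \qed

\end{document}
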